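\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\dra}{\dashrightarrow}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Zariski dense orbits for ramified rational self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

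\begin{abstract}
Let $\Phi$ be a dominant rational self-map of a projective variety of arbitrary dimension over $\Qb$, whose first two dynamical degrees satisfy $\lambda_1^2>\lambda_2$. We show that either some algebraic point has a Zariski dense orbit, or an iterate of $\Phi$ preserves a fibration whose fibres carry almost all the ramification of the iterates of $\Phi$. This proves the Zariski dense orbit conjecture when $\Phi$ is primitive and its ramification grows at the maximal rate. We also obtain dense orbits for skew products with non-linear fibre maps in any dimension. The main ingredient is a version of Cantat's theorem on totally invariant hypersurfaces for subvarieties of arbitrary codimension.
\end{abstract}

\maketitle

\section{Introduction}

A rational self-map which leaves a non-constant rational function invariant cannot have a Zariski dense orbit. The Zariski dense orbit conjecture of Amerik--Campana \cite{AC} and Medvedev--Scanlon \cite{MS}, which extends a conjecture of Zhang \cite{Zh}, asserts that there is no other obstruction over an algebraically closed field of characteristic $0$. This is a theorem over uncountable fields \cite{AC}. Over $\Qb$ the difficulty is that countably many invariant subvarieties, of unbounded degree, might contain every point.

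The conjecture is known for several classes of maps of a special shape, such as split polynomial maps \cite{MS}, regular self-maps of semiabelian varieties \cite{GS}, skew-linear maps over curves \cite{GX} and endomorphisms of projective surfaces \cite{X1}. For general rational maps, progress has come from comparing the dynamical degrees $\lambda_i$ of the map with those of an orbit closure. In this way Matsuzawa and Wang \cite{MW} found dense orbits when $\lambda_1>\lambda_2$, and Matsuzawa and Xie \cite{MX} proved the conjecture for birational maps with $\lambda_1>\lambda_3$.

A different principle says that totally invariant subvarieties come from fibrations. By a theorem of Cantat \cite{Ca} (see also \cite{BRS}), infinitely many totally invariant hypersurfaces force an invariant function. On a semiabelian variety a single such hypersurface is enough, as Bell, Ghioca and Reichstein \cite{BGR} showed in their study of maps with a regular iterate. They also observed that their statement fails in higher codimension.

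In this paper we show that ramification restores the principle in every codimension, and we use this to produce dense orbits. Our maps may have points of indeterminacy and may contract divisors, and no condition is imposed on $\lambda_i$ for $i\geqslant3$.

Let $X$ be a smooth projective variety over $\Qb$ and let $\Phi\colon X\dra X$ be dominant. We say that $\Phi$ is \emph{ramified} along a prime divisor $D\subset X$ if the valuation $\ord_D$ is ramified over the subfield $\Phi^*\Qb(X)$. Let $R(\Phi)$ be the reduced sum of these divisors. At a general point of a component $D$ of $R(\Phi^k)$ there is a well-defined \emph{critical line} $\kappa_D\subset T_X$, transverse to $D$; see Lemma~\ref{lem:critical}. If $\lambda_1^2>\lambda_2$, then $\deg R(\Phi^k)=O(\lambda_1^k)$. We call $\Phi$ \emph{strongly ramified} if this rate is attained, that is, if
\[
\limsup_{k\to\infty}\ \lambda_1^{-k}\deg R(\Phi^k)>0 .
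\]

An \emph{invariant fibration} for $\Phi$ is a dominant rational map $\pi\colon X\dra B$ with irreducible general fibres and $\dim B\geqslant 1$, such that $\pi\circ\Phi=\Psi\circ\pi$ for some $\Psi\colon B\dra B$. We call $\Psi$ a \emph{factor} of $\Phi$. The map $\Phi$ is \emph{primitive} if no iterate has an invariant fibration with $\dim B<\dim X$. Finally, an irreducible subvariety $Y\subset X$ is \emph{totally invariant} if $\Phi$ is regular and \'etale at the generic point of $Y$, fixes this point, and $\deg(\Phi|_Y)=\deg\Phi$.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety of dimension at least $2$ over $\Qb$, and let $\Phi\colon X\dra X$ be a dominant rational self-map with $\lambda_1^2>\lambda_2$. Suppose that no point of $X(\Qb)$ has a well-defined Zariski dense orbit. Then some iterate $\Phi^m$ has an invariant fibration $\pi\colon X\dra B$, with factor $\Psi$, such that

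\smallskip
(i) the proper totally invariant subvarieties of $\Psi$ have Zariski dense union in $B$, and

\smallskip
(ii) the components $D$ of $R(\Phi^k)$ for which $\kappa_D$ is not tangent to the fibres of $\pi$ have total degree $o(\lambda_1^k)$.
\end{thm}

\begin{cor}\label{cor:primitive}
Let $X$ be as above, and let $\Phi\colon X\dra X$ be strongly ramified with $\lambda_1^2>\lambda_2$.

\smallskip
(a) If $\Phi$ is primitive, then some point of $X(\Qb)$ has a Zariski dense orbit.

\smallskip
(b) If $\lambda_2\leqslant\lambda_1$, then some point of $X(\Qb)$ has a Zariski dense orbit, unless an iterate of $\Phi$ has a birational factor $\Psi$ with $\lambda_1(\Psi)=1$ whose proper invariant subvarieties have Zariski dense union.
\end{cor}

Bell and Ghioca \cite{BG} conjecture that a factor as in (b) always has a non-constant invariant function. Their conjecture therefore implies the Zariski dense orbit conjecture for all maps in (b).

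\begin{cor}\label{cor:skew}
Let $V$ be a smooth projective variety of positive dimension over $\Qb$, and let $\Phi(z,y)=(g(z),F_z(y))$ be a dominant rational self-map of $\bP^1\times V$. Suppose that
\begin{itemize}
\item the first dynamical degree of $\Phi$ relative to $\bP^1$ is smaller than $\deg g$, and
\item $g$ has a critical point $c$ whose backward orbit $\bigcup_{j\geqslant0}g^{-j}(c)$ is infinite, and $F_z$ is defined and dominant for all $z$ in this backward orbit.
\end{itemize}
Then $\Phi$ has an algebraic point with Zariski dense orbit, unless an iterate of $\Phi$ has an invariant fibration $\pi\colon\bP^1\times V\dra B$ whose restriction to a general fibre $\{z\}\times V$ is still dominant.
\end{cor}

In other words, the only possible obstruction is an autonomous quotient of the non-autonomous system $(F_z)$. The hypotheses hold, for example, if $g$ is a polynomial of degree $q$ which is not conjugate to $z^q$, and $(F_z)_{z\in\mathbb{A}^1}$ is any polynomial family of automorphisms of $\mathbb{A}^N$ of degree less than $q$.

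\subsection{Proof strategy}

Theorem~\ref{thm:main} follows from an arithmetic statement and a geometric one. The first supplies many points whose orbit closures are totally invariant and have large first dynamical degree.

\begin{prop}\label{prop:orbits}
Let $\Phi\colon X\dra X$ be dominant with $\lambda_1^2>\lambda_2$, and let $1<\beta<\lambda_1$. There are an integer $m\geqslant1$ and a Zariski dense set of points $x\in X(\Qb)$ with well-defined orbit, such that the Zariski closure $Y_x$ of the $\Phi^m$-orbit of $x$ is totally invariant under $\Phi^m$ and $\lambda_1(\Phi^m|_{Y_x})\geqslant\beta^m$.
\end{prop}

Its proof combines known techniques. The height estimate follows the method of recursive inequalities of \cite{X2,MW,MX}. Total invariance comes from $p$-adic interpolation together with an irreducibility argument; the same device is used in \cite[Proposition~3.7]{PD}. The main new step is the following.

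\begin{prop}\label{prop:invariant}
Let $\Phi\colon X\dra X$ be dominant, with $\lambda_1^2>\lambda_2$ and with no non-constant invariant rational function. Let $\beta_0>\max(\lambda_1,\lambda_2)^{1/2}$. Suppose that the proper totally invariant subvarieties $Y$ with $\lambda_1(\Phi|_Y)\geqslant\beta_0$ have Zariski dense union. Then $\Phi$ has an invariant fibration satisfying (i) and (ii) of Theorem~\ref{thm:main}.
\end{prop}

The idea is as follows. Wherever $Y$ passes smoothly through a general point of a ramification divisor, its tangent space contains the critical line. We cannot bound the degree or the singularities of $Y$. However, when $\lambda_1^2>\lambda_2$, high iterates of a curve in $Y$, equipped with the tangent spaces of $Y$, meet any fixed divisor almost exactly as iterates of a general curve do. This turns the tangency condition into an invariant foliation containing almost all critical lines. A theorem of Campana and P\u{a}un then shows that these lines are tangent to algebraic subvarieties of the leaves.

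\subsection{Notational conventions}

Throughout, $X$ is smooth and projective of dimension $n\geqslant2$ over $\Qb\subset\C$, and $H$ is a very ample divisor on $X$. We put $\deg D=D\cdot H^{n-1}$ for a divisor $D$, and
\[
\deg_i(\Phi^k)=(\Phi^{k*}H)^i\cdot H^{n-i},\qquad \lambda_i(\Phi)=\lim_{k\to\infty}\deg_i(\Phi^k)^{1/k}.
\]
Here and below, pullbacks and intersections are taken on a birational model on which the maps involved are morphisms. We write $\lambda_i=\lambda_i(\Phi)$ and $\deg\Phi=\lambda_n$. We fix a hypersurface $\Sigma\subset X$ outside of which $\Phi$ is regular and \'etale. We use the following facts.

\begin{itemize}
\item[(D1)] The $\lambda_i$ are birational invariants, they are at least $1$, and $i\mapsto\log\lambda_i$ is concave \cite{Da}.
\item[(D2)] If $\pi$ is dominant and $\pi\circ\Phi=\Psi\circ\pi$, then $\lambda_i(\Phi)=\max_j\lambda_j(\Psi)\lambda_{i-j}(\Phi|\pi)$. The relative degrees $\lambda_j(\Phi|\pi)$ measure the degree growth on general fibres, and are also log-concave \cite{DN,Da}.
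\item[(D3)] If $\lambda_1^2>\lambda_2$, then $\lambda_1^{-k}\deg_1(\Phi^k)$ tends to a positive limit \cite[Theorem~1]{DF}; see also \cite{Hu}.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:remarks} discusses the hypotheses and the limits of our results. Section~\ref{sec:prelim} contains three lemmas. Propositions~\ref{prop:orbits} and~\ref{prop:invariant} are proved in Sections~\ref{sec:orbits} and~\ref{sec:invariant}, and the theorem and its corollaries are deduced in Section~\ref{sec:conclusion}.

\section{Motivating remarks}\label{sec:remarks}

\subsection{Remarks on Theorem~\ref{thm:main}}

\begin{remark}
On $\bP^n$ the hypotheses follow from simple geometric conditions. Suppose $\deg_1(\Phi^k)=d^k$ for all $k$. If the indeterminacy locus has codimension $2$, then $\lambda_2\leqslant\deg_2(\Phi)<d^2=\lambda_1^2$.

Take $\Sigma$ to be the Jacobian hypersurface. Suppose that $\Sigma$ has a component $R$ which is not contracted, and that no component of $\Sigma$ is mapped into $R$ by a positive iterate. Then $\Phi^k$ is \'etale at the generic point of each component of the hypersurface $\Phi^{k*}R\subset\bP^n$. This hypersurface is therefore reduced and contained in $R(\Phi^{k+1})$. It has degree $d^k\deg R$, so $\Phi$ is strongly ramified.
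\end{remark}

\begin{remark}
Proposition~\ref{prop:orbits} alone does not produce dense orbits. In Corollary~\ref{cor:skew}, suppose that the $F_z$ are birational. Then every invariant irreducible subvariety which dominates $\bP^1$ and is not contained in $\Sigma$ is totally invariant, and its first dynamical degree is at least $\deg g=\lambda_1$. The criteria of \cite{MW,MX} quoted above do not apply either, since $\lambda_2\geqslant\lambda_1$ and $\Phi$ is not birational.
\end{remark}

\begin{remark}
We do not prove the full conjecture. If $\Phi$ is not strongly ramified, for instance if it is birational, then (ii) holds for $\pi=\mathrm{id}$. The case $\lambda_1^2=\lambda_2$ is not treated at all.
\end{remark}

\subsection{A remark on Proposition~\ref{prop:invariant}}

\begin{remark}
In higher codimension one can hope for a fibration, but not for an invariant function. We adapt the example of \cite[Remark~2.8]{BGR}. Let $A(x_1,x_2)=(x_1^2x_2,x_1^3x_2^2)$, an automorphism of $\bG_m^2$ with $\lambda_1(A)=2+\sqrt3$, and consider
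\[
\Phi(z,x,y)=(z^4+1,A(x),A(y))\quad\text{on }\mathbb{A}^1\times\bG_m^2\times\bG_m^2 .
\]
This map is strongly ramified, satisfies $\lambda_1^2>\lambda_2$, and has no non-constant invariant function. The subvarieties $\{y=A^j(x)\}$, $j\in\Z$, are totally invariant, have first dynamical degree $4$, and have dense union. The projection to $\bG_m^2\times\bG_m^2$ satisfies (i) and (ii).
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Call a prime divisor $D\subset X$ \emph{$l$-fresh} if its generic point $\xi$ satisfies $\Phi^j(\xi)\notin\Sigma$ for $0\leqslant j<l$. In that case $\Phi^l$ is \'etale at $\xi$.

\begin{lemma}\label{lem:critical}
(a) Let $D$ be a component of $R(\Phi^k)$, with ramification index $e$. There are a birational morphism $X_k\to X$ from a smooth projective variety and a dense open set $D^\circ\subset D$ such that, near each point of $D^\circ$, the map $\Phi^k\colon X\dra X_k$ is regular and is given in analytic coordinates by
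\[
(u_1,\dots,u_n)\mapsto(u_1^e,u_2,\dots,u_n),\qquad D=\{u_1=0\}.
\]
The kernel $\kappa_D$ of its differential along $D^\circ$ does not depend on $X_k$. Moreover $R(\Phi^k)\subset R(\Phi^{k+1})$, and $\kappa_D$ does not depend on $k$.

\smallskip
(b) If $D$ is an $l$-fresh component of $R(\Phi^{l+J})$, then $D'=\Phi^l(D)$ is a component of $R(\Phi^J)$, and $d\Phi^l$ maps $\kappa_D$ to $\kappa_{D'}$.

\smallskip
(c) If $\lambda_1^2>\lambda_2$, the prime divisors which are not $l$-fresh have total degree $O(\lambda_1^l)$. In particular $\deg R(\Phi^l)=O(\lambda_1^l)$.
\end{lemma}

\begin{proof}
(a) The valuation $a\mapsto\ord_D(a\circ\Phi^k)$ is divisorial, so it equals $e\cdot\ord_{D_k}$ for a prime divisor $D_k$ on some model $X_k$. The induced map $D\dra D_k$ is generically \'etale, which gives the normal form. Two such models are isomorphic at the generic point of $D_k$. Ramification indices multiply in towers, so $R(\Phi^k)\subset R(\Phi^{k+1})$. The map $\Phi\colon X_k\dra X_{k+1}$ is regular at the generic point of $D_k$, so the kernel line for $k$ is also the kernel line for $k+1$.

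(b) This holds because $\Phi^l$ is \'etale at the generic point of $D$.

(c) If $j<l$ is minimal with $\Phi^j(\xi)\in\Sigma$, then $D$ is a component of $\Phi^{j*}\Sigma$. By (D3) we have $\Phi^{j*}\Sigma\cdot H^{n-1}=O(\lambda_1^j)$. Since $\lambda_1>1$, summing over $j<l$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:tangent}
Let $Y$ be totally invariant and let $y$ be a smooth point of $Y$.

\smallskip
(a) If $y\notin\Sigma$, then $\Phi(y)$ is a smooth point of $Y$.

\smallskip
(b) If $y\in D^\circ$ for a component $D$ of $R(\Phi^k)$, then $T_yY$ contains $\kappa_D(y)$.
\end{lemma}

\begin{proof}
A point of $X$ has at most $\deg\Phi^k$ preimages in the \'etale locus of $\Phi^k$. A general point of $Y$ already has this many in $Y$. Hence
\begin{equation}\label{eq:preimages}
\text{all \'etale preimages under $\Phi^k$ of a general point of $Y$ lie in $Y$.}
\end{equation}
In (a) it follows that $\Phi^{-1}(Y)=Y$ near $y$, so the germs of $Y$ at $y$ and at $\Phi(y)$ are isomorphic.

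For (b), use the coordinates of Lemma~\ref{lem:critical}(a), and let $\iota$ multiply $u_1$ by a primitive $e$-th root of unity. Since $\Phi^k\circ\iota=\Phi^k$, statement \eqref{eq:preimages} shows that $\iota$ preserves the germ of $Y$ at $y$. Thus $T_yY$ either contains $\kappa_D(y)$ or lies in $T_yD$. In the second case $\iota$ restricts to a finite order automorphism of the smooth germ $(Y,y)$ with trivial differential. It is then the identity on $Y$, so $Y\subset D$. This is impossible, because $\Phi^k$ is \'etale at the generic point of $Y$.
\end{proof}

The last lemma says that, up to a small error, all divisors become proportional under pullback. Related estimates appear in \cite{DF,X2}, and in Matsuzawa's work on greatest common divisors along orbits \cite{Ma2}.

\begin{lemma}\label{lem:compare}
Let $\Theta$ be a dominant rational self-map of a smooth projective variety $W$ of dimension $N\geqslant2$, let $L$ be ample on $W$, and let $\eta>\lambda_2(\Theta)^{1/2}$ be rational. Let $E$ be a divisor on a smooth projective birational model $W'\to W$, and put
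\[
s_l=\frac{\Theta^{l*}E\cdot L^{N-1}}{\Theta^{l*}L\cdot L^{N-1}} .
\]
Then $\Theta^{l*}E-s_l\,\Theta^{l*}L+\eta^lL$ is big for all large $l$.
\end{lemma}

\begin{proof}
Since $L$ is big on $W'$, the $s_l$ are bounded. Choose an ample divisor $M$ on $W'$ such that $M+E-s_lL$ is ample for every $l$. Put
\[
A=\Theta^{l*}(M+E-s_lL),\qquad A'=\Theta^{l*}M,\qquad t=\eta^l .
\]
The divisors $A$ and $A'$ are nef, and have the same degree $a=A\cdot L^{N-1}=A'\cdot L^{N-1}$. In the pseudo-effective order, both are bounded by a fixed multiple of $\Theta^{l*}L$. Therefore
\begin{align*}
(A+tL)^N&\geqslant t^NL^N+Nt^{N-1}a,\\
N(A+tL)^{N-1}\cdot A'&=Nt^{N-1}a+O\Big(\sum_{i=2}^Nt^{N-i}\deg_i(\Theta^l)\Big).
\end{align*}
By (D1), $\lambda_i(\Theta)\leqslant\lambda_2(\Theta)^{i/2}<\eta^i$ for $i\geqslant2$, so the error term is $o(t^N)$. Thus $(A+tL)^N>N(A+tL)^{N-1}\cdot A'$ for large $l$. By Siu's criterion \cite[Theorem~2.2.15]{Laz}, this inequality implies that $A+tL-A'$ is big.
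\end{proof}

\section{Proof of Proposition~\ref{prop:orbits}}\label{sec:orbits}

Increasing $\beta$ if necessary, we may assume $\beta^2>\lambda_2$. Let $h\geqslant1$ be a Weil height attached to $H$, and write $x_j=\Phi^j(x)$.

\subsection{Growth of heights}

\begin{lemma}\label{lem:growth}
There are a dense open set $U\subset X\setminus\Sigma$, an integer $l\geqslant1$ and a constant $c_0$ with the following property. Suppose that the orbit of $x\in X(\Qb)$ stays in $U$, that $h(x_{j_0})\geqslant c_0$, and that $h(x_{j+1})\geqslant\beta h(x_j)$ for $j_0\leqslant j<j_0+l$. Then $h(x_{j+1})\geqslant\beta h(x_j)$ for all $j\geqslant j_0$.
\end{lemma}

\begin{proof}
Fix a rational $\eta$ with $\lambda_2^{1/2}<\eta<\beta$, and apply Lemma~\ref{lem:compare} with $\Theta=\Phi$, $L=H$ and $E=\Phi^*H$. By (D3), $s_l\to\lambda_1$. So we can fix $l$ such that $s_l-(\eta/\beta)^l>\beta$ and the divisor in that lemma is big. A multiple of a big divisor is linearly equivalent to an effective one. Hence on some dense open set $U\subset X\setminus\Sigma$ we have
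\[
h(\Phi^{l+1}(y))\geqslant s_l\,h(\Phi^l(y))-\eta^lh(y)-O(1).
\]
Take $y=x_j$, and suppose that the $l$ steps from $x_j$ to $x_{j+l}$ each multiply the height by at least $\beta$. Then
\[
h(x_{j+l+1})\geqslant\big(s_l-(\eta/\beta)^l\big)h(x_{j+l})-O(1).
\]
This is at least $\beta h(x_{j+l})$ when $c_0$ is large, and the lemma follows by induction.
\end{proof}

\subsection{Conclusion of the proof of Proposition~\ref{prop:orbits}}

We use $p$-adic interpolation in the following form \cite{Am,BGT,Po}. There are an integer $m\geqslant1$, a prime $p$, an embedding $\Qb\subset\C_p$, and an $n$-dimensional polydisc $\bD\subset U(\C_p)$ with these properties:
\begin{itemize}
\item $\bD$ is defined over a finite extension of $\mathbb{Q}_p$ and lies in an affine open set;
\item $\Phi^j(\bD)\subset U(\C_p)$ for all $j\geqslant0$;
\item for each $x\in\bD$ there is a map $t\mapsto x(t)$ from $\Z_p$ to $\bD$, given by convergent power series, with $x(0)=x$ and $x(t+1)=\Phi^m(x(t))$.
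\end{itemize}
Put $f=\Phi^m$ and $\delta=\deg f$. Fix a finite morphism $\nu\colon X\to\bP^n$ with $\nu^*\mathcal{O}(1)=\mathcal{O}(H)$. Let $K$ be a number field over which $X$, $U$, $\Phi$ and $\nu$ are defined, and such that $\bD$ is defined over its completion $K_v\subset\C_p$. Choose a dense open set $O\subset\bP^n_K$ over which $\nu$ and $\nu\circ f$ are finite \'etale covers. The set $\nu(\bD(K_v))$ contains a non-empty $v$-adically open set $\Omega\subset O(K_v)$.

By (D3) there is $j_0$ with $\deg_1(\Phi^{j+1})>\beta\deg_1(\Phi^j)$ for $j\geqslant j_0$. Let $\ell\subset\bP^n$ be a general line defined over $K$ and meeting $\Omega$. By Bertini's theorem, the curves $C=\nu^{-1}(\ell)$ and $(\nu\circ f)^{-1}(\ell\cap O)$ are geometrically irreducible, and $C$ avoids the indeterminacy loci of $\Phi^j$ for $j\leqslant j_0+l$. Hilbert subsets of $K$ are $v$-adically dense \cite[Chapter~9]{La}. So there are infinitely many $a\in\ell(K)\cap\Omega$ for which $(\nu\circ f)^{-1}(a)$ is a single Galois orbit over $K$. For each of them pick $x\in\bD$ with $\nu(x)=a$. Then $x$ is algebraic, and
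\begin{equation}\label{eq:hilbert}
\text{$x$ has $\delta$ \'etale preimages under $f$, all conjugate over $K(x)$.}
\end{equation}

On the curve $C$ we have $h(x_j)/h(x)\to\deg_1(\Phi^j)/H^n$ as $h(x)\to\infty$, for $j\leqslant j_0+l$. By Northcott's theorem, all but finitely many of our points $x$ therefore satisfy the hypotheses of Lemma~\ref{lem:growth}. As $\ell$ varies, such points form a Zariski dense subset of $X$. Fix one of them and let $Y=Y_x$.

By Strassmann's theorem, a regular function which vanishes at $x(t)$ for infinitely many $t$ does so for all $t\in\Z_p$. Since convergent power series form a domain, $Y$ is irreducible. Moreover every tail of the $f$-orbit is dense in $Y$, and $Y$ contains $x(-1)$. The latter is one of the preimages in \eqref{eq:hilbert}. As $Y$ is defined over $K(x)$, it contains all $\delta$ of them.

Since $f$ is \'etale along the orbit, the germ of $Y$ at any point of the orbit embeds in its germ at any later point. Some later point is smooth, so $Y$ is smooth along the whole orbit. In the same way, $f$ maps the germ of $Y$ at each of the $\delta$ preimages of $x$ isomorphically onto the germ at $x$. Hence $\deg(f|_Y)\geqslant\delta$. The opposite inequality holds because $f$ is \'etale at the generic point of $Y$. So $Y$ is totally invariant.

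Finally, Lemma~\ref{lem:growth} gives $\liminf_j h(f^j(x))^{1/j}\geqslant\beta^m$. On a smooth projective variety, the exponential growth rate of heights along a well-defined orbit is at most the first dynamical degree \cite[Theorem~1.4]{Ma1}. Applying this to a resolution of $Y$ which is an isomorphism over the smooth locus, we get $\lambda_1(f|_Y)\geqslant\beta^m$. \qed

\section{Proof of Proposition~\ref{prop:invariant}}\label{sec:invariant}

Fix a rational number $\eta$ and a real number $\beta$ with
\[
\max(\lambda_1,\lambda_2)^{1/2}<\eta<\beta<\beta_0 .
\]
The varieties and the foliation constructed below are defined over $\Qb$, but we verify their properties over $\C$. This creates no invariant functions, since the coefficients of an invariant function could be specialized to $\Qb$.

\subsection{The variety of tangent spaces}

Choose a family $\cY$ of subvarieties as in the proposition, with dense union, all of the same dimension $r$ and none contained in $\Sigma$. For $Y\in\cY$, let $Y^\sharp$ be the closure of $\{(y,T_yY): y\in Y\text{ smooth}\}$ in the Grassmann bundle $\Gr(r,T_X)$. Let $Z$ be an irreducible component of the closure of $\bigcup Y^\sharp$ which dominates $X$. Discard from $\cY$ those $Y$ with $Y^\sharp\not\subset Z$. The remaining $Y^\sharp$ have dense union in $Z$. Put
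\[
W_0=\{(x,S,v):(x,S)\in Z,\ v\in S\}.
\]
Let $W$ be a resolution of the projective completion of this vector bundle over $Z$. Write $\tau\colon W\to X$ for the projection and $N=\dim W$. Fix an ample divisor $L$ on $W$ such that $L-\tau^*H$ is ample.

The formula $(x,S,v)\mapsto(\Phi(x),d\Phi(S),d\Phi(v))$ maps the tangent bundle of each $Y\in\cY$ dominantly to itself. It therefore defines dominant rational self-maps of $Z$ and of $W$, and we call the second one $\Theta$. Between general fibres of $\tau$, the iterates of $\Theta$ are induced by linear isomorphisms. So all relative dynamical degrees are $1$, and (D2) and (D3) give
\begin{equation}\label{eq:theta}
\lambda_1(\Theta)=\lambda_1,\qquad\lambda_2(\Theta)\leqslant\max(\lambda_1,\lambda_2)<\eta^2,\qquad\deg_1(\Theta^l)=O(\lambda_1^l).
\end{equation}

Choose a dense open set $X^\circ\subset X$ with the following properties. The morphism $\tau$ is smooth over $X^\circ$. The open set on which $W$ is isomorphic to $W_0$ is dense in every fibre over $X^\circ$. Finally, the subspaces
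\[
\cF_x=\bigcap_{(x,S)\in Z}S\qquad(x\in X^\circ)
\]
form a subbundle of $T_{X^\circ}$. Extend it to a saturated subsheaf $\cF\subset T_X$.

\begin{claim}\label{claim:foliation}
$\cF$ is a $\Phi$-invariant foliation, possibly zero, and it is tangent to every $Y\in\cY$ which meets $X^\circ$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:foliation}.]
Local sections of $\cF$ over $X^\circ$ are tangent to each $Y$ by definition, and hence so are their brackets. As the $Y^\sharp$ are dense in $Z$, such a bracket lies in $S$ for all $(x,S)\in Z$ at which it is defined. So it is a section of $\cF$. Since $\Phi$ acts on $Z$, we have $\cF_{\Phi(x)}\subset d\Phi(\cF_x)$ for general $x$, and both sides have the same dimension.
\end{proof}

\subsection{Divisors tangent to the family}

Let $Q\subset W$ be a prime divisor whose image $D=\tau(Q)$ is a divisor and whose generic point lies over $W_0$. Call $Q$ \emph{tangential} if $v\in T_xD$ at a general point $(x,S,v)$ of $Q$. The next argument is modelled on the theorem of Jouanolou and Ghys \cite{Gh}.

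\begin{claim}\label{claim:tangential}
There are only finitely many tangential divisors.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:tangential}.]
Let $X'$ be a smooth projective model of the algebraic closure of $\C(X)$ in $\C(Z)$. After shrinking $X^\circ$, we may assume that over $X^\circ$ the map $X'\to X$ is finite \'etale, and $W\to X'$ is smooth with irreducible fibres. A rational $1$-form $\omega$ on $X'$ defines a rational function $\omega(v)$ on $W$.

Suppose that infinitely many tangential divisors $Q_i$ meet $\tau^{-1}(X^\circ)$. Over $X^\circ$ they are the preimages of distinct prime divisors $D_i\subset X'$. Every homologically trivial integral combination of the $D_i$ is the residue divisor of a closed rational $1$-form which, locally in the analytic topology, is the logarithmic derivative of a meromorphic function. These forms span an infinite-dimensional $\C$-vector space $\Omega_0$.

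Let $\omega\in\Omega_0$. If $a_i$ is a local equation of $D_i$, then $a_i$ vanishes simply along $Q_i$, and $da_i(v)$ vanishes along $Q_i$. So $\omega(v)$ has no pole along any $Q_i$. Its poles thus lie among the finitely many prime divisors $G\subset W$ which are at infinity or over $X\setminus X^\circ$. The restriction of $\ord_G$ to $\C(X')$ is trivial or divisorial, and in the second case $\omega$ has at most a logarithmic pole along the corresponding divisor. Hence $\ord_G\omega(v)$ is bounded below independently of $\omega$. The functions $\omega(v)$ therefore span a finite-dimensional space, and
\[
\Omega_1=\{\omega\in\Omega_0:\omega(v)=0\}
\]
is infinite-dimensional.

Let $\omega_1,\dots,\omega_s\in\Omega_1$ be a maximal set which is linearly independent over $\C(X')$. Some $\omega\in\Omega_1$ has the form $\sum b_i\omega_i$ with one of the $b_i\in\C(X')$ non-constant; call it $b$. Contracting the identity $\sum db_i\wedge\omega_i=0$ with $v$ gives $\sum db_i(v)\omega_i=0$, so $db(v)=0$.

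Regard $b$ as a rational function on $Z$. It is then constant on each $Y^\sharp$ which is not contained in a certain proper closed subset. These $Y^\sharp$ are invariant and dense, so $b$ is invariant. The minimal polynomial of $b$ over $\C(X)$ then has $\Phi$-invariant coefficients, not all constant. This contradicts our hypothesis.
\end{proof}

\subsection{The key estimate}

Let $J\geqslant1$. Call a prime divisor $Q\subset W$ \emph{$J$-forbidden} if $\tau(Q)$ is a component $D$ of $R(\Phi^J)$, and a general point of $Q$ lies over a point $(x,S,v)\in W_0$ with $v\notin T_xD$ and $\kappa_D(x)\not\subset S$.

\begin{claim}\label{claim:key}
There is a constant $C_1$ with the following property. For each $J$ there is an effective divisor $E$ on a birational model $W'\to W$ which contains the strict transforms of all $J$-forbidden divisors, and such that
\[
\Theta^{l*}E\cdot L^{N-1}\leqslant C_1\,\Theta^{l*}L\cdot L^{N-1}\qquad\text{for all large }l.
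\]
\end{claim}

The point is that $C_1$ does not depend on $J$.

\begin{proof}[Proof of Claim~\ref{claim:key}.]
Choose $C_0$ such that $C_0L-\tau^*\Sigma$ is ample. We show that $C_1=1+C_0/(\beta-1)$ works. We may assume that a $J$-forbidden divisor exists.

\smallskip
\emph{Construction of $E$.} Let $\varphi\in\C(X)$ vanish to order $1$ along each component of $R(\Phi^J)$, and put
\[
u=d\varphi(v)/\varphi\in\C(W).
\]
This function has a pole along every $J$-forbidden divisor. Call a point of $W$ \emph{forbidden} if its image $(x,S)\in Z$ satisfies $x\in D^\circ$ and $\kappa_D(x)\not\subset S$ for a component $D$ of $R(\Phi^J)$. Let $P$ be the closure of the set of non-forbidden points in the polar divisor of $u$. No $J$-forbidden divisor is contained in $P$. So there is a section $\sigma$ of a multiple of $L$ which vanishes on $P$, but not identically on any $J$-forbidden divisor. Choose $W'\to W$ on which the zeros and the poles of the rational section $u\sigma$ are disjoint, and let $E$ be its polar divisor there.

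Let $s_l$ be as in Lemma~\ref{lem:compare}, which applies by \eqref{eq:theta}. For large $l$ we have
\begin{equation}\label{eq:effective}
\Theta^{l*}E-s_l\,\Theta^{l*}L+\eta^lL\sim_{\mathbb{Q}}\Gamma_l\geqslant0 .
\end{equation}
Fix such an $l$. We must prove that $s_l\leqslant C_1$.

\smallskip
\emph{A sequence of curves.} Let $W_1\subsetneq W$ be a closed set containing the image of $\Gamma_l$, the preimage of $\Sigma$, the zeros and poles of $\varphi$, $u$ and $\sigma$, and the loci where the birational modifications in use are not isomorphisms. By density, there is $Y\in\cY$ whose tangent bundle is not contained in the image of $W_1$.

Let $C$ be a very general complete intersection curve in a resolution of $Y$; if $r=1$, this means the normalization of $Y$. Let $c_0\colon C\to Y$ be the natural map and put $c_k=\Phi^k\circ c_0$. For a non-constant $t\in\C(C)$, define morphisms
\[
\hat c_k=\Big(c_k,\ T_{c_k}Y,\ \frac{dc_k}{dt}\Big)\colon C\to W .
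\]
Then $\hat c_k=\Theta^k\circ\hat c_0$. We can choose $t$ so that $\hat c_0$ passes through a very general point of the tangent bundle of $Y$. Then no $\hat c_k(C)$ lies in $W_1$.

Put $h_k=\deg\hat c_k^*L$. Since $h_k\geqslant\deg c_k^*H$ and $(\deg c_k^*H)^{1/k}\to\lambda_1(\Phi|_Y)>\beta$, the sequence $h_k/\beta^k$ is unbounded. So there are infinitely many $k$ such that
\begin{equation}\label{eq:record}
h_j\leqslant\beta^{j-k}h_k\qquad\text{for all }j\leqslant k.
\end{equation}
From now on $k\geqslant l$ runs through these values, along which $h_k\to\infty$. Pulling \eqref{eq:effective} back by $\hat c_{k-l}$ gives
\begin{equation}\label{eq:lower}
\deg\hat c_k^*E\geqslant s_lh_k-\eta^lh_{k-l}\geqslant(s_l-1)h_k .
\end{equation}

\smallskip
\emph{Counting poles.} The left side of \eqref{eq:lower} is the number of poles of $\hat c_k^*(u\sigma)$, with multiplicity. Now
\[
u\circ\hat c_k=\frac{d\log(\varphi\circ c_k)}{dt}
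\]
is a logarithmic derivative. As in the Mason--Stothers theorem, its poles are therefore simple away from the zeros of $dt$. The zeros of $dt$ contribute an amount bounded independently of $k$. A simple pole at $q\in C$ is cancelled by $\sigma$ unless $\hat c_k(q)$ is forbidden.

If $\hat c_k(q)$ is forbidden, then $c_k(q)$ is a singular point of $Y$, by Lemma~\ref{lem:tangent}(b). By Lemma~\ref{lem:tangent}(a), either $c_0(q)$ is singular in $Y$, or $c_j(q)\in\Sigma$ for some $j<k$. The first case concerns a fixed finite set of points. For given $j$, the second concerns at most $\deg c_j^*\Sigma\leqslant C_0h_j$ points. Using \eqref{eq:record}, we obtain
\begin{equation}\label{eq:upper}
\deg\hat c_k^*E\leqslant C_0\sum_{j<k}h_j+O(1)\leqslant\frac{C_0}{\beta-1}\,h_k+O(1),
\end{equation}
where $O(1)$ depends on $Y$, $C$ and $t$, but not on $k$. Comparing \eqref{eq:lower} with \eqref{eq:upper} as $k\to\infty$ gives $s_l\leqslant C_1$.
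\end{proof}

\begin{claim}\label{claim:most}
The components $D$ of $R(\Phi^k)$ with $\kappa_D\not\subset\cF$ have total degree $o(\lambda_1^k)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:most}.]
Fix $J$, let $E$ be as in Claim~\ref{claim:key}, and write $k=l+J$. We may ignore the finitely many prime divisors of $X$ which miss $X^\circ$ or lie under a tangential divisor.

Let $D$ be one of the remaining components with $\kappa_D\not\subset\cF$, and suppose that it is $l$-fresh. Since $\tau$ is smooth over $X^\circ$, all components of $\tau^{-1}(D\cap X^\circ)$ are divisors dominating $D$. By the definition of $\cF$, one of them has $\kappa_D\not\subset S$ at its general point. Its closure $Q_D$ is not tangential, so it is $k$-forbidden.

The lift of $\Phi^l$ to $\Gr(r,T_X)\times_XT_X$ is \'etale over the generic point of $D$, so $\Theta^l$ does not contract $Q_D$. By Lemma~\ref{lem:critical}(b), its image is a $J$-forbidden divisor. Hence $Q_D$ is a component of $\Theta^{l*}E$. Moreover
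\[
Q_D\cdot L^{N-1}\geqslant Q_D\cdot(\tau^*H)^{n-1}\cdot L^{N-n}\geqslant\deg D .
\]
For large $l$, Claim~\ref{claim:key} and \eqref{eq:theta} now bound the total degree of these $D$ by $C_2\lambda_1^l$, with $C_2$ independent of $J$.

By Lemma~\ref{lem:critical}(c), the divisors which are not $l$-fresh have total degree at most $C_3\lambda_1^l$, with $C_3$ independent of $J$. So the total degree in the claim, divided by $\lambda_1^k$, has upper limit at most $(C_2+C_3)\lambda_1^{-J}$. Let $J\to\infty$.
\end{proof}

\subsection{From the foliation to a fibration}

We need two results on foliations of smooth complex projective varieties.

\begin{itemize}
\item[(F1)] A foliation $\cF$ has a unique maximal subfoliation $\cG$ with algebraic leaves. It is the tangent sheaf to the fibres of a dominant rational map $\pi\colon X\dra B$ with irreducible general fibres. The foliation $\cF$ is the pullback of a foliation $\cH$ on $B$ which has no non-zero subfoliation with algebraic leaves \cite[Section~2.3]{LPT}.
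\item[(F2)] If the canonical class $K_\cH=-c_1(\cH)$ of a foliation is not pseudo-effective, then $\cH$ has a non-zero subfoliation with algebraic leaves. This is \cite[Theorem~1.1]{CP}, applied to a maximal destabilizing subsheaf.
\end{itemize}

Apply (F1) to our foliation $\cF$. By uniqueness, $\cG$ is defined over $\Qb$ and is $\Phi$-invariant. So $\pi\circ\Phi=\Psi\circ\pi$ for a dominant map $\Psi\colon B\dra B$.

\smallskip
\emph{Proof of (i).} Consider the members $Y\in\cY$ which are not contained in a suitable proper closed subset of $X$. By Claim~\ref{claim:foliation}, such a $Y$ contains the fibre of $\pi$ over a general point $b$ of its image $Y_B\subset B$. Thus $Y_B$ is a proper subvariety, and in particular $\dim B\geqslant1$. The $Y_B$ are $\Psi$-invariant and have dense union.

We may also assume that $b$ has $\deg\Psi$ \'etale preimages $b'$, and that $\Phi$ maps the fibre over each $b'$ dominantly to the fibre over $b$ and is \'etale at its generic point. By \eqref{eq:preimages} these fibres lie in $Y$, so every $b'$ lies in $Y_B$. Hence $Y_B$ is totally invariant.

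\smallskip
\emph{Proof of (ii).} Let $\Delta_k$ be the sum of the components $D$ of $R(\Phi^k)$ with $\kappa_D\subset\cF$ and $\kappa_D\not\subset\cG$. By Claim~\ref{claim:most}, it suffices to show that $\deg\Delta_k$ is bounded. We may assume $\cF\neq\cG$.

Only finitely many prime divisors of $X$ are mapped by $\pi\circ\Phi^k$ into subsets of codimension at least $2$ of a given projective model of $B$. Each of them induces a divisorial valuation on $\C(B)$. So there is a smooth projective model $B_k$ of $B$ such that
\[
q_k=\pi\circ\Phi^k\colon X\dra B_k
\]
maps no divisor into a subset of codimension at least $2$. Let $\cH_k$ be the foliation induced by $\cH$ on $B_k$. By (F2), $K_{\cH_k}$ is pseudo-effective.

Let $C\subset X$ be a general complete intersection curve of class $H^{n-1}$. Then $q_k$ is regular along $C$, the sheaves $\cG\subset\cF$ are subbundles along $C$, and $\cH_k$ is a subbundle along $q_k(C)$. Since $\cF$ and $\cG$ are invariant, $dq_k$ induces a generically bijective map of vector bundles
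\[
(\cF/\cG)|_C\longrightarrow(q_k^*\cH_k)|_C .
\]
For a component $D$ of $\Delta_k$, the map $q_k$ factors near the generic point of $D$ through the map to $X_k$ in Lemma~\ref{lem:critical}(a). So $dq_k$ kills $\kappa_D$. The determinant of the map above therefore vanishes at each of the $\deg\Delta_k$ points of $C\cap\Delta_k$. Hence
\[
c_1(\cF/\cG)\cdot H^{n-1}+\deg\Delta_k\leqslant-\,q_k^*K_{\cH_k}\cdot H^{n-1}\leqslant0 .
\]
The first term does not depend on $k$. This completes the proof of Proposition~\ref{prop:invariant}. \qed

\section{Proof of Theorem~\ref{thm:main} and its corollaries}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Suppose first that some iterate of $\Phi$ has a non-constant invariant function. Taking symmetric functions of its translates, we find a non-constant $a$ with $a\circ\Phi=a$. Let $B$ be the curve whose function field is the algebraic closure of $\Qb(a)$ in $\Qb(X)$. Some iterate $\Phi^m$ induces the identity on $B$, so (i) holds. Let $D$ be a component of $R(\Phi^k)$ which is not a pole of $a$. Since $a=a\circ\Phi^k$, the form $da$ kills $\kappa_D$. As $da$ has zeros or poles along only finitely many divisors, (ii) holds.

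Otherwise choose $\beta$ with $\max(\lambda_1,\lambda_2)^{1/2}<\beta<\lambda_1$, and apply Proposition~\ref{prop:orbits}. The subvarieties $Y_x$ have dense union, and they are proper because there is no dense orbit. So Proposition~\ref{prop:invariant} applies to $\Phi^m$, with $\beta_0=\beta^m$. It gives (i), and it gives (ii) when $k$ is a multiple of $m$. The general case of (ii) follows from the inclusions $R(\Phi^k)\subset R(\Phi^{k+1})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primitive}.]
Suppose that there is no dense orbit, and let $\pi$, $m$ and $\Psi$ be as in Theorem~\ref{thm:main}. Since $\Phi$ is strongly ramified, infinitely many divisors $D$ have $\kappa_D$ tangent to the fibres of $\pi$. In particular the fibres have positive dimension, which proves (a).

All but finitely many of the prime divisors which do not dominate $B$ are generically unions of fibres of $\pi$. As $\kappa_D$ is transverse to $D$, one of our divisors $D$ must dominate $B$. If $\Phi^m$ were birational on general fibres, then $\Qb(X)$ would be generated over each subfield $\Phi^{mk*}\Qb(X)$ by $\Qb(B)$. This is an extension of constants, in which valuations trivial on $\Qb(B)$ are unramified, a contradiction.

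So $\Phi^m$ has degree greater than $1$ on general fibres, and $\lambda_1(\Phi^m|\pi)>1$ by log-concavity. By (D2), the larger of the numbers $\lambda_1(\Psi)$ and $\lambda_1(\Phi^m|\pi)$ is $\lambda_1^m$, and their product is at most $\lambda_2^m$. If $\lambda_2\leqslant\lambda_1$, the smaller one equals $1$. Hence $\lambda_1(\Psi)=1$, and $\Psi$ is birational by (D1). Together with (i), this proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:skew}.]
Let $q=\deg g$, and let $\mu<q$ be the first relative dynamical degree. By (D2), $\lambda_1=q$ and $\lambda_2=q\mu<\lambda_1^2$.

The forward orbit of a critical point of $g$ meets the backward orbit of $c$ in a finite set. So some point $b_0$ of this backward orbit lies in no critical orbit, and $g^{-j}(b_0)$ has $q^j$ elements for all $j$. If $g^j(b)=c$, then $\Phi^{j+1}$ maps $D_b=\{b\}\times V$ dominantly to $D_{g(c)}$, and is ramified along $D_b$. Thus $R(\Phi^k)$ contains at least $\varepsilon q^k$ of the divisors $D_b$, for some $\varepsilon>0$ and all large $k$.

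If there is no dense orbit, Theorem~\ref{thm:main} gives a fibration $\pi$ whose fibres are tangent to $\kappa_{D_b}$ for some $b$. This line is transverse to $D_b$, so the coordinate $z$ is not constant on a general fibre of $\pi$. Hence $(z,\pi)\colon\bP^1\times V\dra\bP^1\times B$ is dominant, as required.
\end{proof}

\begin{thebibliography}{BGR}

\bibitem[Am]{Am} E.~Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. \textbf{18} (2011).

\bibitem[AC]{AC} E.~Amerik and F.~Campana, \emph{Fibrations m\'eromorphes sur certaines vari\'et\'es \`a fibr\'e canonique trivial}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem[BG]{BG} J.~Bell and D.~Ghioca, \emph{A conjecture strengthening the Zariski dense orbit problem for birational maps of dynamical degree one}, arXiv:2202.06364.

\bibitem[BGR]{BGR} J.~Bell, D.~Ghioca and Z.~Reichstein, \emph{Rational self-maps with a regular iterate on a semiabelian variety}, arXiv:2208.06938.

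\bibitem[BGT]{BGT} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010).

\bibitem[BRS]{BRS} J.~Bell, D.~Rogalski and S.~Sierra, \emph{The Dixmier--Moeglin equivalence for twisted homogeneous coordinate rings}, Israel J. Math. \textbf{180} (2010).

\bibitem[CP]{CP} F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[Ca]{Ca} S.~Cantat, \emph{Invariant hypersurfaces of endomorphisms}, C. R. Math. Acad. Sci. Paris \textbf{348} (2010).

\bibitem[Da]{Da} N.-B.~Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[DF]{DF} N.-B.~Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. \textbf{194} (2021).

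\bibitem[DN]{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011).

\bibitem[GS]{GS} D.~Ghioca and M.~Satriano, \emph{Density of orbits of dominant regular self-maps of semiabelian varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem[GX]{GX} D.~Ghioca and J.~Xie, \emph{Algebraic dynamics of skew-linear self-maps}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem[Gh]{Gh} \'E.~Ghys, \emph{\`A propos d'un th\'eor\`eme de J.-P. Jouanolou concernant les feuilles ferm\'ees des feuilletages holomorphes}, Rend. Circ. Mat. Palermo \textbf{49} (2000).

\bibitem[Hu]{Hu} F.~Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[La]{La} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

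\bibitem[LPT]{LPT} F.~Loray, J.~V.~Pereira and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. \textbf{213} (2018).

\bibitem[Ma1]{Ma1} Y.~Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. \textbf{142} (2020).

\bibitem[Ma2]{Ma2} Y.~Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, preprint, 2025.

\bibitem[MW]{MW} Y.~Matsuzawa and L.~Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[MX]{MX} Y.~Matsuzawa and J.~Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, J. Lond. Math. Soc. (2025).

\bibitem[MS]{MS} A.~Medvedev and T.~Scanlon, \emph{Invariant varieties for polynomial dynamical systems}, Ann. of Math. \textbf{179} (2014).

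\bibitem[Po]{Po} B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem[PD]{PD} \emph{Potential density for hyper-K\"ahler fourfolds}, preprint, arXiv:2612.42794.

\bibitem[X1]{X1} J.~Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces} (with an appendix in collaboration with T.~Tucker), arXiv:1905.07021.

\bibitem[X2]{X2} J.~Xie, \emph{Algebraic dynamics and recursive inequalities}, preprint, 2024.

\bibitem[Zh]{Zh} S.-W.~Zhang, \emph{Distributions in algebraic dynamics}, Surveys in Differential Geometry X, International Press, 2006.

\end{thebibliography}

\end{document}
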